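\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}

\title{Entanglement reciprocation through fields in arbitrary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two cavity fields can store and return any amount of atomic entanglement whatever their initial state, including thermal states of any temperature. The resonant Jaynes-Cummings interaction suffices, nothing is measured, and the number of atoms does not depend on the fields. The construction uses square roots modulo a prime to make the dynamics periodic in the photon number. A maximally entangled state of rank $d$ is retrieved to any accuracy by $d-1$ ground-state atoms per cavity, and no excitation-conserving interaction can do this with fewer. The interaction times are long, but phase kicks on the atoms shorten them. For one ebit, at most $N$ photons and coupling $\lambda$, the optimal time is then asymptotically $\pi\sqrt N/\lambda$.
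\end{abstract}

\maketitle

A field mode has room for many qubits, which makes continuous-variable (CV) systems attractive as memories for entanglement. The simplest interface is a two-level atom crossing a resonant cavity, as described by the Jaynes-Cummings (JC) model. Lee, Paternostro, Kim and Bose~\cite{lee} showed that two atoms can deposit an ebit in two large coherent states, and that a second pair can take it back. Their deposit is postselected on the atoms, and their retrieval on a projection of the fields onto coherent states. They also reported the conditional deposit of up to three ebits. For thermal fields they found the transfer incomplete, and they attributed perfect reciprocation to the coherent state.

Later work treated other couplings~\cite{other} and the accumulation of entanglement by a mediator~\cite{pkp}. Ballester~\cite{ballester} showed that every outcome of the atomic detection gives a good deposit, and analyzed the reciprocation of two ebits. His scheme also needs large coherent states and a projective measurement of the fields. Deterministic transfer between many qubits and an oscillator is known for a controlled Tavis-Cummings interaction starting from the vacuum~\cite{marvian}, and for conditional displacements, which do not conserve the number of excitations~\cite{hastrup}.

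Does the JC interface need a well-prepared field at all? A hot field seems a poor memory, since each photon number has its own Rabi frequency, and cooling it would take at least one atom per photon. We show that the state of the field can be made irrelevant by the choice of interaction times alone. We first treat one ebit in the arrangement of Ref.~\cite{lee}. Our main result, Eq.~(\ref{main}), covers any number of ebits and uses no measurement. We then prove that its number of retrieving atoms is the least possible, and show how short the times can be made.

{\it Model}.- Atoms cross two lossless cavities, one at a time and once each. In a cavity the Hamiltonian is $\hat H=\hbar\lambda(\hat a^\dag\ket g\bra e+\hat a\ket e\bra g)$. Given angles $\theta_1,\theta_2,\dots$ and $\theta_0=0$, let $\hat V[\theta]$ fix $\ket{g,0}$ and act on the $n$th doublet $\{\ket{g,n},\ket{e,n-1}\}$ as
\begin{equation}
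\exp(-i\theta_n\sigma_x)=\begin{pmatrix}\cos\theta_n&-i\sin\theta_n\\-i\sin\theta_n&\cos\theta_n\end{pmatrix}.
\end{equation}
A crossing of duration $t$ gives $\theta_n=\lambda t\sqrt n$. The two fields start in an arbitrary joint state, uncorrelated with the atoms.

We judge a protocol by the fidelity $F=\bra\psi\hat\rho\ket\psi$ between the deposited state $\ket\psi$ and the retrieved state $\hat\rho$. Retrieval is local, so any entanglement it returns was held by the fields. Errors are added using $D=\sqrt{1-F}$, which extends to a metric on mixed states and does not increase under quantum channels~\cite{metric}. Two consequences will be used. Replacing a state by its normalized projection onto a subspace of probability $q$ costs at most $\sqrt{1-q}$ in $D$. Replacing a unitary by one within $\eta$ of it in operator norm costs at most $\eta$.

By the first of these, any field state can be cut off at a photon number $N$ with an error that vanishes as $N\to\infty$. For thermal fields of mean photon number $\bar n$, the discarded probability is at most $2[\bar n/(\bar n+1)]^{N+1}$. We therefore assume that each cavity initially holds at most $N$ photons. Our interaction times depend on $N$ and on no other property of the fields.

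Every $n\ge1$ is uniquely $l^2s$ with $s$ squarefree. We call $\theta$ {\it admissible} if
\begin{equation}
\theta_{l^2s}\equiv l\,\theta_s\pmod{2\pi}
\label{adm}
\end{equation}
for all such $l$ and $s$. For admissible $\theta$, any $M$ and any $\eta>0$, some crossing is within $\eta$ of $\hat V[\theta]$ on all doublets $n\le M$. Indeed, the square roots of the squarefree integers are linearly independent over the rationals~\cite{besicovitch}. Kronecker's theorem~\cite{hardy} then gives a $t>0$ for which $\lambda t\sqrt s$ is within $\eta/\sqrt M$ of $\theta_s$, modulo $2\pi$, for every squarefree $s\le M$. Multiplying by $l\le\sqrt M$ proves the claim.

Each protocol below has finitely many crossings and reaches finitely many doublets. We may thus calculate with admissible $\hat V[\theta]$ directly, at an arbitrarily small cost in $D$. The incommensurability of the Rabi frequencies has been used before to study controllability~\cite{yuan} and thermal quasiperiodicity~\cite{azuma}. The closest use is by Laha and van Loock~\cite{laha}, who showed that the resonant dynamics approaches $\cos\theta_n=(-1)^n$, a parity gate on the field.

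{\it Entanglement transfer through the photon parity}.- A pattern with half those angles transfers a qubit. Set $\theta_{l^2s}=l\pi/2$ for odd $s$ and $\theta_{l^2s}=0$ for even $s$. This is admissible. Since $l^2s$ is odd exactly when both $l$ and $s$ are odd,
\begin{equation}
\theta_n\equiv n\pi/2\pmod\pi\qquad\mbox{for all }n.
\label{parity}
\end{equation}
For any angles obeying Eq.~(\ref{parity}), the numbers $C_j=\cos\theta_{2j}$ and $S_j=\sin\theta_{2j+1}$ are $\pm1$, and
\begin{equation}
\begin{aligned}
\hat V(u\ket g+v\ket e)\ket{2j}&=\ket g\,(uC_j\ket{2j}-ivS_j\ket{2j+1}),\\
\hat V(u\ket g+v\ket e)\ket{2j+1}&=\ket e\,(-iuS_j\ket{2j}+vC_{j+1}\ket{2j+1}).
\end{aligned}
\label{swap}
\end{equation}
The atom leaves its qubit in the field and carries away the initial photon parity.

Let us detect the atom and send a second one, prepared in the state just found, for the same time. By Eq.~(\ref{swap}) this amounts to a parity projection of the initial field followed by $\hat V^2=\sigma_z\otimes(-1)^{\hat a^\dag\hat a}$, where $\sigma_z=\ket g\bra g-\ket e\bra e$. The second atom therefore leaves in $u\ket g-v\ket e$, uncorrelated with the field. With two cavities, the triplet $(\ket{eg}+\ket{ge})/\sqrt2$ is returned for every detection outcome.

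In particular, we may postselect the outcome $gg$ and retrieve with ground-state atoms. This is the protocol of Ref.~\cite{lee} with the projection of the fields omitted. For thermal fields, along a suitable sequence of times,
\begin{equation}
F\to1,\qquad \mbox{Prob}(gg)\to\Big(\frac{\bar n+1}{2\bar n+1}\Big)^2>\frac14 .
\end{equation}
Thus the thermal transfer comes arbitrarily close to perfect at every temperature. For small $N$ a good time can be checked by hand. As $41\sqrt2=57.98\ldots$ and $41\sqrt3=71.01\ldots$, the choice $\lambda t=41\pi/2$ meets Eq.~(\ref{parity}) to within $0.03$ for all $n\le4$, which covers $N=3$.

{\it Transfer of many ebits}.- Let $d\ge2$, and let $p\ge d$ be an odd prime. Three trains of atoms cross each cavity. The first has $p-1$ ground-state atoms. The second has $d-1$ atoms and carries a $d$-level system, in a basis $\ket{a_0},\dots,\ket{a_{d-1}}$ that depends only on $d$ and $p$. Both trains are discarded unobserved. The third has $d-1$ ground-state atoms and retrieves the $d$-level system in the same basis. We claim that, for every $N$, there are interaction times for which
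\begin{equation}
F\ge1-\frac{30}{p}
\label{main}
\end{equation}
for every state of the fields and every state $\ket\psi$ of the two $d$-level systems. The state $\ket\psi$ may also involve a reference system. Taking $d=2^k$ and $p$ large reciprocates $k$ ebits to any accuracy.

The proof starts by replacing $\sqrt n$ with a square root modulo $p$. Fix a quadratic nonresidue $\nu$. For each residue $x$ choose $r(x)$ such that, modulo $p$,
\begin{equation}
r(x)^2\equiv\begin{cases}x&\mbox{if $x$ is a square (including $0$)},\\ \nu x&\mbox{otherwise}.\end{cases}
\end{equation}
This is possible because the product of two nonresidues is a square. We have $r(x)\equiv0$ only for $x\equiv0$. Moreover $r(l^2x)\equiv\pm l\,r(x)$ for every integer $l$, since the two sides have the same square. For each integer $c$, the angles $\theta^{(c)}_{l^2s}=2\pi c\,l\,r(s)/p$ are admissible, and they satisfy
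\begin{equation}
\theta^{(c)}_n\equiv\mu_n\,\frac{2\pi c\,r(n)}{p}\pmod{2\pi}
\label{periodic}
\end{equation}
with signs $\mu_n=\pm1$ that do not depend on $c$.

Up to these signs the angles have period $p$ in the photon number. They vanish at every multiple of $p$, so the ladder is cut into blocks of length $p$, as by a periodic array of trapping states~\cite{trapping}. The signs are removed by using the basis
\begin{equation}
\ket j\otimes\ket x=\mu_{jp+1}\cdots\mu_{jp+x}\ket{jp+x},\qquad j\ge0,\quad0\le x<p .
\end{equation}
In this basis
\begin{equation}
\hat V[\theta^{(c)}]=\openone\otimes\hat V_c ,
\label{factor}
\end{equation}
where $\openone$ acts on the block label $j$, and $\hat V_c$ acts on the atom and the residue $x$. The operator $\hat V_c$ fixes $\ket{g,0}$ and $\ket{e,p-1}$, and it rotates $\{\ket{g,x},\ket{e,x-1}\}$ by $2\pi c\,r(x)/p$. The atoms are thus decoupled from $j$, however noisy it is, and we drop it from the notation.

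For $1\le x<p$, choose $c$ so that $c\,r(x)$ is congruent to the integer nearest $p/4$, and call the resulting operator $\hat W_x$. Its angle at the residue $x$ is $\pi/2\pm\pi/(2p)$. A ground-state atom meeting this residue therefore fails to absorb a photon with probability
\begin{equation}
\delta=\sin^2\frac{\pi}{2p}\le\frac{\pi^2}{4p^2}.
\end{equation}
Let $\hat T_m$, with $m<p$, describe $m$ atoms that cross with $\hat W_m,\hat W_{m-1},\dots,\hat W_1$ in this order. Suppose they start in $\ket G=\ket{g\cdots g}$. Then the residue never increases. If it is at most $x$ before $\hat W_x$, it is at most $x-1$ afterwards with probability at least $1-\delta$. Different absorption histories leave orthogonal atomic states, so they do not interfere. Hence, for $0\le y\le m$,
\begin{equation}
\hat T_m\ket G\ket y=\sqrt{P_y}\,\ket{a_y}\ket0+(\mbox{terms of nonzero residue}),\qquad P_y\ge(1-\delta)^m .
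\label{train}
\end{equation}
This defines unit vectors $\ket{a_y}$. They are mutually orthogonal because $\ket{a_y}$ has exactly $y$ excited atoms.

The first train applies $\hat T_{p-1}$. By Eq.~(\ref{train}) and this orthogonality, both residues are then zero with probability at least $(1-\delta)^{2(p-1)}\ge1-2(p-1)\delta$, for any initial state. At a cost of $\sqrt{2(p-1)\delta}$ in $D$ we may take them to be zero. This step removes at most $p-1$ photons, so a hot field stays hot.

Now set $m=d-1$ and use the corresponding $\ket{a_y}$ as the atomic basis. The second train applies $\hat T_m^\dag$. It does so by crossing in the reverse order with each $c$ replaced by $-c$, which is again admissible. Loading a system by reversing a process that empties it is an idea from Refs.~\cite{wellens,burgarth}. The third train applies $\hat T_m$. Equation~(\ref{train}) and the conservation of excitations give
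\begin{equation}
\bra G\hat T_m^\dag\ket{a_y}\ket0=\sqrt{P_y}\,\ket y,\qquad
\bra0\hat T_m\ket G\ket y=\sqrt{P_y}\,\ket{a_y}.
\end{equation}
One Kraus operator of the channel from the second train to the third is therefore $\hat K=\sum_yP_y\ket{a_y}\bra{a_y}$. It corresponds to the second train ending in $\ket G$ and the residue ending at zero. The other Kraus operators contribute nonnegative terms to the fidelity, which is thus at least
\begin{equation}
|\bra\psi\hat K\otimes\hat K\ket\psi|^2\ge(1-\delta)^{4(d-1)}\ge1-4(d-1)\delta .
\end{equation}
Adding the two errors, we find
\begin{equation}
D^2\le\Big(\sqrt{2(p-1)\delta}+\sqrt{4(d-1)\delta}\Big)^2\le\frac{(2+\sqrt2)^2\pi^2}{4p}<\frac{29}{p}.
\end{equation}
Only the doublets $n\le N+d-1$ are reached. Approximating each crossing well enough on these proves Eq.~(\ref{main}).

For $d=2$ the basis is $\{\ket g,\ket e\}$ up to a phase, and no encoding is needed. For $d=2^k$, ebits supplied as $k$ atomic pairs are first mapped to the $\ket{a_y}$ by local operations on the atoms, away from the cavities.

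{\it Atoms needed for retrieval}.- One might hope to retrieve $k$ ebits with $k$ atoms per cavity. This is impossible for $k\ge2$. Let $m$ ground-state atoms interact with cavity 1 through any unitary $\hat U$ that conserves the total number of excitations, after which that field is discarded. This allows detunings, repeated crossings and simultaneous crossings. For any state of the fields, the fidelity with a maximally entangled state of rank $d$ obeys
\begin{equation}
F\le\frac{m+1}{d},
\label{converse}
\end{equation}
even after further local operations, classical communication and postselection on the atoms.

To prove it, we trace out field 1 in the Fock basis. The Kraus operator $\bra n\hat U\ket G$ maps the field to the atoms and annihilates every Fock state except $\ket n,\dots,\ket{n+m}$. Its rank is at most $m+1$. The state shared with side 2 is therefore a mixture of pure states of Schmidt rank at most $m+1$, and local Kraus operators cannot raise this rank. Each such state has fidelity at most $(m+1)/d$ with a maximally entangled state of rank $d$~\cite{terhal}.

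With $d-2$ atoms the error is thus at least $1/d$, while with $d-1$ atoms Eq.~(\ref{main}) makes it arbitrarily small. Exactly $2^k-1$ ground-state atoms per cavity are necessary and sufficient to retrieve $k$ ebits.

Other local preparations of the atoms can save at most a factor of two. The photon number changes by at most $m$, so the same proof gives $F\le(2m+1)/d$. This last bound also holds for $m$ depositing atoms if field 1 is thermal and initially uncorrelated with the rest, because each $\ket n$ evolves within the span of $\ket{n-m},\dots,\ket{n+m}$. The retrievals of Refs.~\cite{lee,ballester} fall outside Eq.~(\ref{converse}) because they project the fields onto superpositions of many photon numbers.

{\it Interaction times}.- The times given by Kronecker's theorem must meet a number of independent conditions proportional to $N$, and we expect them to grow at least exponentially. One simple control removes this cost. Suppose that instantaneous phase kicks $\exp(i\phi\sigma_z)$, such as short Stark pulses, can be applied to the atom during its crossing. They conserve the number of excitations, so Eq.~(\ref{converse}) still applies.

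For $0<\varepsilon<1/2$, we show that $F\ge1-\varepsilon$ is then reached without measurement in two ways. One ebit needs only one depositing and one retrieving atom per cavity, each crossing for a time
\begin{equation}
\lambda t\le\pi\sqrt{N+2}+300/\varepsilon .
\label{fast1}
\end{equation}
Any $d$ can be handled by three trains of $d-1$ atoms, each crossing for a time
\begin{equation}
\lambda t\le24\sqrt{N+d}\;\big\lceil\log_3(24d/\sqrt\varepsilon)\big\rceil .
\label{fastd}
\end{equation}

We use quantum signal processing~\cite{low}, which has been applied to number-dependent JC gates in Ref.~\cite{jcqsp}. We need Theorems 3 and 5 of Ref.~\cite{gslw}, which take the following form when their variable is set to $\cos\tau z$. Let $h(z)=\sum_{|j|\le L}h_j\exp(2ij\tau z)$ have real coefficients and satisfy $|h|\le1$ for real $z$. Then there is an alternating product $R(z)$ of $2L+1$ kicks and $2L$ factors $\exp(-i\tau z\sigma_x)$ of the form
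\begin{equation}
R(z)=\mbox{Re}\,h(z)-i\,\mbox{Im}\,h(z)\,\sigma_x+iA(z)\sigma_y+iA'(z)\sigma_z
\end{equation}
with $A$ and $A'$ real. The propagator on the $n$th doublet is $R(\sqrt n)$, and the upper entry of the diagonal matrix $R(0)$ is the phase acquired by $\ket{g,0}$. The duration $\lambda t=2L\tau$ is the highest frequency in $h$. Since $R\in SU(2)$,
\begin{equation}
\|R(z)-\exp(-i\theta\sigma_x)\|^2=2-2\,\mbox{Re}[h(z)\exp(-i\theta)].
\label{qsp}
\end{equation}
We obtain $h$ from a convolution $\kappa*f$. Here $f$ is periodic with $f(-z)=f(z)^*$, and $\kappa$ is real, even and integrable, with a Fourier transform of bounded support. Such a convolution is a trigonometric polynomial with real coefficients, whose frequencies lie in that support.

For Eq.~(\ref{fast1}), let $M$ be the even number among $N+1$ and $N+2$, and put $B=\pi\sqrt M$. Define $\vartheta(z)=\pi z|z|/2$ for $|z|\le\sqrt M$, and continue it so that $\vartheta'$ has period $2\sqrt M$. Over one period $\vartheta$ increases by $\pi M$, so $f=\exp(i\vartheta)$ is periodic. Also $\vartheta(\sqrt n)=n\pi/2$ for $n\le M$, $0\le\vartheta'\le B$, and $\vartheta'$ has Lipschitz constant $\pi$. We take the de la Vall\'ee Poussin kernel
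\begin{equation}
\kappa(w)=\frac{\cos Bw-\cos(B+\Gamma)w}{\pi\Gamma w^2},
\end{equation}
whose Fourier transform is 1 on $[-B,B]$ and 0 outside $[-B-\Gamma,B+\Gamma]$. Now $f(z-w)$ differs from $f(z)\exp[-i\vartheta'(z)w]$ by at most $\min(2,\pi w^2/2)$, and the integral of the latter function against $\kappa(w)$ is $f(z)$. Hence
\begin{equation}
|\kappa*f-f|\le\int_{-\infty}^{\infty}\frac{2\min(2,\pi w^2/2)}{\pi\Gamma w^2}\,dw=\frac{8}{\sqrt\pi\,\Gamma}\equiv\zeta .
\end{equation}
With $h=\kappa*f/(1+\zeta)$, Eq.~(\ref{qsp}) shows that the crossing is within $2\sqrt\zeta$ of $\hat V[\theta]$, with $\theta_n=n\pi/2$, on all doublets $n\le M$.

For these angles $C_j=S_j=(-1)^j$ in Eq.~(\ref{swap}). A ground-state atom meeting the field of the first line gives $(u\ket g-v\ket e)\ket{2j}$. For the second line it gives $-i(u\ket g-v\ket e)\ket{2j}$. The qubit is thus retrieved up to a fixed $\sigma_z$, and the first atom need not be detected. The four crossings give $1-F\le64\zeta<300/\Gamma$. The choice $\Gamma=300/\varepsilon$ proves Eq.~(\ref{fast1}).

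For Eq.~(\ref{fastd}), take $\theta_n=0$ if $d$ divides $n$ and $\theta_n=\pi/2$ otherwise. A ground-state atom now removes one photon unless $n$ is a multiple of $d$, so $d-1$ such atoms bring the field to a multiple of $d$. The second train encodes $y$ as $d-1-y$ ground-state atoms followed by $y$ excited ones. It adds $y$ photons and leaves in $\ket G$. The third train absorbs these photons in its first $y$ atoms, with total phase $(-1)^y$. The transfer is exact up to this fixed local relabeling.

To realize these angles, put $M=N+d$. For $|z|\le\sqrt M+1$ let $f(z)=\exp[i\,\mbox{sgn}(z)\theta_n]$, where $\sqrt n$ is the closest to $|z|$ among $0\le n\le M$, and continue $f$ periodically. It is constant within $\Delta=1/(4\sqrt M)$ of each such $\sqrt n$. Let $\kappa(w)$ be the probability density proportional to $(\sin\xi/\xi)^{2J}$, where $\xi=3w/\Delta$. Then $h=\kappa*f$ has $|h|\le1$ and frequencies at most $24J\sqrt M$. We use $(\sin\xi/\xi)^{2J}\ge1-J\xi^2/3$ on $|\xi|\le1/\sqrt J$ to bound the normalization, and $|\sin\xi|\le1$ on $|\xi|\ge3$. This gives
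\begin{equation}
\int_{|w|\ge\Delta}\kappa(w)\,dw\le\frac{2\cdot3^{1-2J}/(2J-1)}{16/(9\sqrt J)}<4\cdot9^{-J}.
\end{equation}
By Eq.~(\ref{qsp}) each crossing has error at most $4\cdot3^{-J}$. There are $6(d-1)$ crossings, so $D\le24d\,3^{-J}$, and Eq.~(\ref{fastd}) follows.

The coefficient $\pi$ in Eq.~(\ref{fast1}) cannot be lowered. Let a single ground-state atom retrieve from a field with at least $n_0\ge1$ photons, in a time $t$ and with any kicks or detuning. Its fidelity with a maximally entangled state $(\ket g\ket{0'}+\ket e\ket{1'})/\sqrt2$, shared with the atom on side 2, obeys
\begin{equation}
F\le\frac{1+\sin\varphi}{2},\qquad\varphi=\min\Big\{\frac\pi2,\ \lambda t\big(\sqrt{n_0}-\sqrt{n_0-1}\big)\Big\}.
\label{speed}
\end{equation}
To see this, write the absorption probability at photon number $n$ as $\sin^2\beta_n$, with $0\le\beta_n\le\pi/2$. The doublet Hamiltonian depends on $z=\sqrt n$ only through $\hbar\lambda z\sigma_x$, so $\|\partial_zR\|\le\lambda t$. Since $\beta_n$ is the angle between the rays of $\ket g$ and $R(\sqrt n)\ket g$, we get $|\beta_{n+1}-\beta_n|\le\varphi$ for $n\ge n_0-1$.

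By linearity it suffices to consider a pure state $\sum_n\ket n(u_n\ket{0'}+v_n\ket{1'})$ of the field and the remote atom. Summing over the final photon number and using the Cauchy-Schwarz inequality,
\begin{equation}
F\le\frac12\sum_n\big(|u_n|\cos\beta_n+|v_{n+1}|\sin\beta_{n+1}\big)^2\le\frac12\sup_{n\ge n_0-1}\big(\cos^2\beta_n+\sin^2\beta_{n+1}\big).
\end{equation}
The last bracket equals $1+\sin(\beta_{n+1}-\beta_n)\sin(\beta_{n+1}+\beta_n)$, which proves Eq.~(\ref{speed}).

If the field starts in $\ket N$ with $N\ge3$, it has at least $N-1$ photons after one depositing atom. Retrieval with $F\ge1-\varepsilon$ then requires $\lambda t\ge2\sqrt{N-2}\,\arcsin(1-2\varepsilon)$. Together with Eq.~(\ref{fast1}), this shows that the optimal $\lambda t/\sqrt N$ tends to $\pi$ when $N\to\infty$ and then $\varepsilon\to0$. This is half the revival time, at which an atom is known to leave its state in a large coherent field of mean photon number $N$~\cite{gea}. With kicks, the same time serves all fields of at most $N$ photons at once.

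{\it Remarks}.- Reciprocation through the resonant JC interaction needs no coherent state, no postselection and no projection of the fields. The reason is Eq.~(\ref{factor}): the only rational relations among the Rabi frequencies are also obeyed, up to sign, by square roots modulo a prime. The unavoidable cost is the number of retrieving atoms, which is exponential in the number of ebits and independent of the temperature.

We have assumed lossless cavities and accurate timing. A timing error $\delta t$ shifts the angles by up to $\lambda\,\delta t\sqrt{N+d}$, so our protocols lack the tolerance of the quasi-steady regime of Ref.~\cite{lee}. Without kicks they are unlikely to be practical beyond a few photons. We have not determined the shortest times in that case, nor the shortest possible first train, nor the optimal time for $d>2$.

\begin{thebibliography}{99}
\bibitem{lee} J. Lee, M. Paternostro, M. S. Kim, and S. Bose, quant-ph/0509095; Phys. Rev. Lett. {\bf 96}, 080501 (2006).
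\bibitem{other} L. Zhou and G.-H. Yang, quant-ph/0610217; F. C. Louren\c{c}o and A. Vidiella-Barranco, arXiv:0803.2863.
\bibitem{pkp} M. Paternostro, M. S. Kim, and G. M. Palma, Phys. Rev. Lett. {\bf 98}, 140504 (2007).
\bibitem{ballester} D. Ballester, arXiv:0906.0529.
\bibitem{marvian} P. Deliyannis and I. Marvian, arXiv:2606.12906.
\bibitem{hastrup} J. Hastrup, K. Park, J. B. Brask, R. Filip, and U. L. Andersen, Phys. Rev. Lett. {\bf 128}, 110503 (2022); J. Bierman, S. Mohapatra, H. Zhou, and Y. Liu, arXiv:2604.12157.
\bibitem{metric} A. Gilchrist, N. K. Langford, and M. A. Nielsen, Phys. Rev. A {\bf 71}, 062310 (2005).
\bibitem{besicovitch} A. S. Besicovitch, J. London Math. Soc. {\bf 15}, 3 (1940).
\bibitem{hardy} G. H. Hardy and E. M. Wright, {\it An Introduction to the Theory of Numbers} (Oxford), Chap. XXIII. For rationally independent $\omega_1,\dots,\omega_q$, the points $(t\omega_1,\dots,t\omega_q)$ with $t>0$ are dense modulo $2\pi$.
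\bibitem{yuan} H. Yuan and S. Lloyd, Phys. Rev. A {\bf 75}, 052331 (2007).
\bibitem{azuma} H. Azuma and M. Ban, arXiv:1205.4308.
\bibitem{laha} P. Laha and P. van Loock, arXiv:2606.29624.
\bibitem{trapping} P. Filipowicz, J. Javanainen, and P. Meystre, J. Opt. Soc. Am. B {\bf 3}, 906 (1986).
\bibitem{wellens} T. Wellens, A. Buchleitner, B. K\"ummerer, and H. Maassen, Phys. Rev. Lett. {\bf 85}, 3361 (2000).
\bibitem{burgarth} D. Burgarth and V. Giovannetti, Phys. Rev. Lett. {\bf 99}, 100501 (2007).
\bibitem{terhal} B. M. Terhal and P. Horodecki, Phys. Rev. A {\bf 61}, 040301(R) (2000).
\bibitem{low} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X {\bf 6}, 041067 (2016).
\bibitem{jcqsp} P.-T. Fong and H.-K. Lau, arXiv:2508.20261; A. Majumdar, J. M. Martyn, Y. Liu, and N. Wiebe, arXiv:2606.26085.
\bibitem{gslw} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838, Sec. 3.1.
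\bibitem{gea} J. Gea-Banacloche, Phys. Rev. Lett. {\bf 65}, 3385 (1990).
\end{thebibliography}
\end{document}
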